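\documentclass[12pt]{article}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\def\rk{{\mathrm{rk}}}
\def\im{{\mathrm{im}}}
\def\mc{{\mathbb{C}}}
\def\pone{{\mathbb{P}}^1}
\def\sltwo{{\mathrm{SL}}(2,{\mathbb{C}})}
\def\limzr{{\mathrm{lim}}_{z\to 0}\rho(z)}

\begin{document}
\title{Separating invariants and points of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof, using only linear algebra, is given for the theorem of Domokos
that polynomial invariants involving at most $\dim(V)+1$ variables of type $V$
form a separating set on $W\oplus V^m$. The proof is valid for every group and
every base field, so it yields at once his bound for reductive groups, his
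general bound $2\dim(V)$, and the later extension by Domokos and Szab\'o.
The corresponding theorem on binary forms also receives a short proof,
with six variables.
\end{abstract}


\section{Introduction}\label{sec:intro}

Fix a field $k$ and a group $G$ acting linearly on finite dimensional
$k$--vector spaces $V$ and $W$, and put $n=\dim(V)$. Points of $W\oplus V^m$
are written as $v=(w,x)$, where $x=(x_1,\ldots,x_m)$. For
$I\subseteq\{1,\ldots,m\}$, let $v_I\in W\oplus V^{|I|}$ be the point obtained
by deleting the $x_i$ with $i\notin I$. We write $v\sim v'$ if $f(v)=f(v')$ for
all polynomial invariants $f\in k[W\oplus V^m]^G$; the {\it class} of a point
refers to this equivalence relation. A set $S$ of invariants is
{\it separating} (see \cite{dk}) if $v\sim v'$ holds as soon as each element of
$S$ takes the same value at $v$ and $v'$. The following notions are due to
Domokos \cite{d}.

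\begin{definition}\label{def:typical}
A subset $S$ of $k[W\oplus V^d]^G$ is a {\rm complete system of typical
separating invariants} if, for each $m\geq d$, the invariants
\[v\mapsto f(v_I)\qquad (f\in S,\quad I\subseteq\{1,\ldots,m\},\quad |I|=d)\]
form a separating set on $W\oplus V^m$. The least $d\geq 0$ admitting such a
system is denoted by $\sigma(G,W,V)$.
\end{definition}

The main result of \cite{d} states that every separating set in
$k[W\oplus V^d]^G$ is such a system for $d=2n$, and also for $d=n+1$ when $G$ is
reductive and $k$ is algebraically closed. The first bound is a dimension count
in $V\oplus V$. The second, which is sharp, rests on the theorem that the
invariants of a reductive group separate its closed orbits. Domokos and Szab\'o
\cite[Section 6]{ds} extended the bound $n+1$ to all linear algebraic groups
over an algebraically closed field, by a reduction to the reductive case.

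In Section~\ref{sec:general} we prove the bound $n+1$ directly, for arbitrary
$G$ and $k$. In place of a closed orbit we pick in each class a point whose type
$V$ components span a space of least possible dimension. The only fact needed
about invariants is that they remain invariants after a linear substitution of
the vector variables. Section~\ref{sec:finite} contains a lemma on cosets in
finite groups. In Section~\ref{sec:binary} we combine the two to show that
$\sigma(\sltwo,W,V)\leq 6$ for irreducible $V$. (The bound is $8$ in the arXiv
version of \cite{d}, and is quoted as $7$ in \cite{ds}.) The relation to earlier
arguments is discussed in Section~\ref{sec:conclude}.


\section{Arbitrary groups}\label{sec:general}

We regard $x\in V^m$ as the linear map $k^m\to V$ with columns
$x_1,\ldots,x_m$, and call $\rk(x)$ the {\it rank} of the point $(w,x)$.
Thus $xA\in V^m$ is defined for any $m\times m$ matrix $A$ over $k$. We say that
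$A$ is {\it supported on} $I$ if its rows with index outside $I$ are zero.

An invariant composed with a $G$--equivariant linear map is an invariant, so
such maps preserve $\sim$. In particular, $v\sim v'$ implies $v_I\sim v'_I$.

\begin{lemma}\label{lemma:substitution}
Let $v=(w,x)$ and $v'=(w',y)$. If $v_I\sim v'_I$ and $A$ is supported on $I$,
then $(w,xA)\sim(w',yA)$.
\end{lemma}

\begin{proof}
The map $(w,x)\mapsto(w,xA)$ is the projection $v\mapsto v_I$ followed by a
$G$--equivariant linear map.
\end{proof}

\begin{theorem}\label{thm:main}
Let $v,v'\in W\oplus V^m$ have rank at most $r$ (one may always take $r=n$).
If $v_J\sim v'_J$ for all $J$ with $|J|\leq r+1$, then $v\sim v'$.
\end{theorem}

\begin{proof}
Replace each of $v,v'$ by a point of minimal rank in its class; this affects
neither the hypotheses nor the conclusion. Write $v=(w,x)$ and $v'=(w',y)$,
where by symmetry $\rk(x)\geq\rk(y)$. Choose $I$ such that the $x_i$ $(i\in I)$
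form a basis of $\im(x)$. Then $|I|\leq r$, and $x=xA$ for a matrix $A$
supported on $I$. By Lemma~\ref{lemma:substitution},
\begin{equation}\label{eq:A}
v\sim(w',yA).
\end{equation}
Minimality gives $\rk(yA)\geq\rk(x)\geq\rk(y)$. Hence the $y_i$ $(i\in I)$ span
$\im(y)$, that is, $y=yB$ for a matrix $B$ supported on $I$. Now
Lemma~\ref{lemma:substitution} gives $(w,xB)\sim v'$, so it suffices to show
that $xB=x$.

Suppose that $x$ and $xB$ differ in the $j$th column, and let $\lambda\in k^m$
be the $j$th column of ${\mathrm{Id}}-B$. Then $x\lambda\neq 0$ and
$y\lambda=0$. Take $\varphi\in V^*$ with $\varphi(x\lambda)=1$, and put
\[C=A-\lambda\cdot(\varphi(x_1),\ldots,\varphi(x_m)).\]
This matrix is supported on $I\cup\{j\}$, and $yC=yA$. By
Lemma~\ref{lemma:substitution} and (\ref{eq:A}),
\[(w,xC)\sim(w',yC)=(w',yA)\sim v.\]
But the columns $x_i-\varphi(x_i)\,x\lambda$ of $xC$ lie in the proper subspace
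$\im(x)\cap\ker(\varphi)$ of $\im(x)$. This contradicts the minimality of
$\rk(x)$.
\end{proof}

\begin{corollary}\label{cor:main}
For any $G$ and $k$, and any $d\geq n+1$, every separating set $S$ in
$k[W\oplus V^d]^G$ is a complete system of typical separating invariants.
In particular, $\sigma(G,W,V)\leq\dim(V)+1$.
\end{corollary}

\begin{proof}
Let $m\geq d$, and suppose that $f(v_I)=f(v'_I)$ for all $f\in S$ and $|I|=d$.
Then $v_I\sim v'_I$ for $|I|=d$, hence for $|I|\leq d$, and
Theorem~\ref{thm:main} applies with $r=n$.
\end{proof}

{\bf Remark.} This covers $d=2n$ as well, except when $V=0$, where there is
nothing to prove.

\medskip
The sharpness of the bound was shown in \cite{d} with a torus action. For
completeness we include an example that is quick to check in all
characteristics.

\medskip
{\bf Example.} Let $k$ be algebraically closed, and let $\zeta\in k$ be a root
of unity of order $s>1$. Take $W=0$, $V=k^n$ with standard basis
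$e_1,\ldots,e_n$ $(n\geq 1)$, and the reductive group
$G=\{g\in{\mathrm{GL}}(V)\mid\det(g)^s=1\}$. The invariant
\[\det(x_1,\ldots,x_n)^{s-1}\det(x_{n+1},x_2,\ldots,x_n)\]
separates $(e_1,\ldots,e_n,e_1)$ from $(e_1,\ldots,e_n,\zeta e_1)$. Delete the
$j$th component from both points. For $j=n+1$ they become equal, and for $j=1$
they become related by ${\mathrm{diag}}(\zeta,1,\ldots,1)\in G$. For any other
$j$ the remaining vectors lie in a hyperplane, on which every non-zero scalar is
induced by an element of ${\mathrm{SL}}(V)$; so each invariant $f$ takes the
value $f(0)$ at both shortened points. Thus $\sigma(G,0,V)=n+1$.


\section{Finite groups}\label{sec:finite}

This section serves only as preparation for the case of binary forms. As in
\cite{d}, the {\it Helly dimension} $\kappa(H)$ of a finite group $H$ is the
least positive integer $d$ such that every family of left cosets in $H$ with
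empty intersection has a subfamily of at most $d$ members with empty
intersection. Allowing the empty set as a member does not change this number.

We use the classification of the finite subgroups of $\sltwo$
(see \cite[0.13]{pv}). Such a group is cyclic, or has order $4t$ with $t\geq 2$
and a cyclic subgroup of index two, or has order $24$, $48$ or $120$.

\begin{lemma}\label{lemma:helly}
Let $H$ be a finite group.
\begin{itemize}
\item[(i)] If $H$ has a cyclic subgroup of index $s$, then $\kappa(H)\leq 2s$.
\item[(ii)] If $H$ is a subgroup of $\sltwo$, then $\kappa(H)\leq 5$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a family of left cosets $D_i$ with empty intersection, and any left
coset $gK$. Each $K\cap g^{-1}D_i$ is empty or a left coset in $K$. Therefore we
can select at most $\kappa(K)$ of the $D_i$ having no common element in $gK$.

(i) A cyclic group has Helly dimension at most $2$, since finitely many pairwise
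compatible congruences have a common solution (the Chinese Remainder Theorem).
Make the above selection for each of the $s$ cosets of the cyclic subgroup.

(ii) Some $D_i$ is a coset $gK$ of a proper subgroup. Together with the members
selected for $gK$, it forms a subfamily with empty intersection. So for
non-trivial $H$ we have
\[\kappa(H)\leq 1+\max_{K\subsetneq H}\kappa(K).\]
Let $\Omega(H)$ be the number of prime factors of $|H|$, counted with
multiplicity. By the classification, $\Omega(H)\geq 3$ unless $H$ is cyclic.
Induction on $|H|$ now gives $\kappa(H)\leq\max\{2,\Omega(H)\}$. This settles
the orders $24$, $48$ and $120$, and (i) settles the remaining groups.
\end{proof}


\section{Binary forms}\label{sec:binary}

In this section $k=\mc$, $G=\sltwo$, the module $V$ is the space of binary forms
of a given degree, and $W$ is any finite dimensional rational $G$--module.
We decompose $W$ into irreducible summands, so that a point of $W\oplus V^m$ is
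a tuple of binary forms. Two standard facts will be used.
\begin{itemize}
\item[(a)] Each class contains exactly one closed orbit, and this lies in the
closure of every orbit in the class (see \cite[Chapter 3]{n}).
\item[(b)] If $\limzr u$ exists for no non-trivial one-parameter subgroup
$\rho:\mc^{\times}\to G$, then $u$ has closed orbit and finite stabilizer
(the Hilbert--Mumford Criterion, see \cite[Chapter 2, \S 1]{mfk}).
\end{itemize}

For a form $f$ of degree $e$, let $R(f)\subseteq\pone$ be the set of points
where $f$ vanishes to order at least $e/2$. Then $R(f)=\pone$ if $f=0$ or $e=0$,
and $|R(f)|\leq 2$ otherwise. For a tuple $u$ of forms, let $R(u)$ be the
intersection of the sets belonging to its components. Clearly $R(gu)=gR(u)$ for
$g\in G$.

\begin{lemma}\label{lemma:roots}
Let $u\in W\oplus V^m$.
\begin{itemize}
\item[(i)] If $R(u)=\emptyset$, then the stabilizer of $u$ is finite, and the
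class of $u$ is its orbit.
\item[(ii)] If $R(u)\neq\emptyset$ and the orbit of $u$ is closed, then $u$ has
rank at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
In suitable coordinates $X,Y$ on $\mc^2$, a non-trivial one-parameter subgroup
$\rho$ multiplies $X^iY^{e-i}$ by $z^{a(2i-e)}$, where $a>0$. So $\limzr u$
exists exactly when the point $X=0$ belongs to $R(u)$. Every point of $\pone$
arises from some $\rho$ in this way.

(i) By (b) the stabilizer is finite, and $Gu$ is closed of dimension $3$. If
$u'\sim u$, then $Gu$ lies in the closure of $Gu'$ by (a). The boundary of $Gu'$
has dimension less than $3$, so $Gu=Gu'$.

(ii) Some limit $\limzr u$ exists. It lies in $Gu$, so it has the same rank as
$u$. Its type $V$ components are multiples of $(XY)^{e/2}$, where $e$ is their
degree (they are zero if $e$ is odd).
\end{proof}

\begin{theorem}\label{thm:binary}
For $d\geq 6$, every separating set in $\mc[W\oplus V^d]^{\sltwo}$ is a complete
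system of typical separating invariants. In particular,
$\sigma(\sltwo,W,V)\leq 6$.
\end{theorem}

\begin{proof}
Let $v=(w,x)$ and $v'=(w',y)$ satisfy $v_J\sim v'_J$ for all $|J|\leq 6$. As in
Corollary~\ref{cor:main}, it is enough to deduce $v\sim v'$. By (a) we may
assume that both orbits are closed. If both points have rank at most $1$, we are
done by Theorem~\ref{thm:main} with $r=1$. So let $v$, say, have rank at least
$2$. Then the forms in $V$ have positive degree, and $R(v)=\emptyset$ by
Lemma~\ref{lemma:roots}~(ii).

Choose a minimal set $I$ with $R(v_I)=\emptyset$, and renumber so that
$I=\{1,\ldots,s\}$, where $s\geq 0$. The stabilizer $H$ of $v_I$ is finite, and
we claim that
\begin{equation}\label{eq:six}
s+\kappa(H)\leq 6.
\end{equation}
For $s\leq 1$ this follows from Lemma~\ref{lemma:helly}~(ii). For $s\geq 2$ put
$R_i=R(w,x_1,\ldots,x_i)$. The minimality of $I$ forces $x_1\neq 0$, whence
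$|R_1|\leq 2$, and it forces $R_1\supsetneq\cdots\supsetneq R_s=\emptyset$. Thus
$H$ permutes the non-empty set $R_{s-1}$, which has at most $4-s$ elements. The
stabilizer in $H$ of a point of $\pone$ is cyclic, because its action on the
corresponding line embeds it in $\mc^{\times}$ (the kernel is finite and
unipotent, hence trivial). So $\kappa(H)\leq 2(4-s)\leq 6-s$ by
Lemma~\ref{lemma:helly}~(i), proving (\ref{eq:six}).

By Lemma~\ref{lemma:roots}~(i), the points $v_J$ and $v'_J$ lie in the same
orbit whenever $J\supseteq I$ and $|J|\leq 6$. In particular, after moving $v'$
in its orbit we have $v_I=v'_I$. Each of the sets
\[D_j=\{h\in H\mid hx_j=y_j\}\qquad(j=1,\ldots,m)\]
is empty or a left coset in $H$. Any $6-s$ or fewer of them have a common
element, as one sees by adding their indices to $I$ to form $J$. By
(\ref{eq:six}) there is an $h$ lying in all of them, and $hv=v'$.
\end{proof}


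\section{Concluding remarks}\label{sec:conclude}

The outline of the proof of Theorem~\ref{thm:main} comes from
\cite[Section 3]{d}: choose good representatives, take a basis among the
components of the one with larger rank, and test one further component at a
time. Lemma~\ref{lemma:substitution} is the substitution used in
\cite[Section 2]{d}. What we add is the choice of representatives by rank,
together with the matrix $C$ that lowers the rank. These replace the geometry of
closed orbits, and so the reduction to reductive groups in \cite{ds} is not
needed either.

In Sections~\ref{sec:finite} and \ref{sec:binary}, the plan of passing to a
finite stabilizer and using its Helly dimension is again that of \cite{d}.
Lemma~\ref{lemma:helly} is a variant of the estimates in \cite[Section 4]{d} and
\cite[Section 2]{ds}, and the dichotomy behind Lemma~\ref{lemma:roots} appears
in the study of closed $\sltwo$--orbits in \cite[Section 5]{ds}. With this
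dichotomy, Theorem~\ref{thm:main} for $r=1$ and inequality (\ref{eq:six}) take
the place of the case analysis in \cite[Section 5]{d}.

Linear substitutions were used earlier by Draisma, Kemper and Wehlau \cite{dkw}
in their characteristic free analogue of Weyl's Theorem \cite{w}: the
polarizations of a separating set $S\subseteq k[W\oplus V^n]^G$ form a
separating set on $W\oplus V^m$. Our argument recovers this too. If these
polarizations agree at $(w,x)$ and $(w',y)$, then $f(w,xP)=f(w',yP)$ for all
$f\in S$ and all $m\times n$ matrices $P$. Hence $(w,xM)\sim(w',yM)$ for all
$m\times m$ matrices $M$ of rank at most $n$. This condition depends only on the
two classes, and it is all that the proof of Theorem~\ref{thm:main} requires.
Indeed, $B$ has at most $n$ non-zero rows, while $A$ and $C$ vanish on
$\ker(x)$, so all three have rank at most $n$.


\end{document}
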